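\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\cg}{{\mathfrak{g}}}
\newcommand{\<}{{\langle}}
\renewcommand{\>}{{\rangle}}
\newcommand{\tens}{\otimes}
\newcommand{\bt}{\mathbin{\bar\otimes}}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Classical limits of Riemannian geometry on graphs]{Classical limits of noncommutative Riemannian geometry on graphs and the Einstein equation}
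\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph theory, noncommutative geometry, Levi-Civita connection, continuum limit, Ricci flat, Bochner formula}

\begin{abstract} We show that every closed Riemannian manifold is a limit of finite weighted graphs carrying exact quantum Levi-Civita connections with involutive generalised braiding. The spectrum of the Laplacian converges, and the connection and its Riemann curvature converge in probability. We then show that such connections can be made to converge strongly, in a mean square sense, if and only if the manifold obeys the vacuum Einstein equation. For unweighted graphs and connections of permutation type, the limits are locally exactly the manifolds of non-negative Ricci curvature, and the Ricci tensor is the mean square error of the discrete connection. Every closed manifold of positive Ricci curvature is globally such a limit. The proofs use an exact Bochner formula on graphs and a construction of graphs in which every 2-step completes to a distinguished parallelogram.
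\end{abstract}
\maketitle

\section{Introduction}

The noncommutative Riemannian geometry of a graph, introduced by Majid in \cite{Ma}, starts with the algebra $A$ of functions on the vertices and the bimodule $\Omega^1$ spanned by the arrows. The exterior derivative is the commutator with the sum $\theta$ of all arrows, a metric amounts to edge weights, and a connection $\nabla$ comes with a `generalised braiding' $\sigma$ in the role of the flip map. A quantum Levi-Civita connection is one that is torsion free and metric compatible. For $A=C^\infty(M)$ these axioms give ordinary Riemannian geometry, but on a graph they are an overdetermined quadratic system for $\sigma$. They have been solved in particular cases such as the integer line \cite{Ma:line}, the square \cite{Ma:sq}, intervals and stars \cite{ArgMa,BegMa:geo} and recently trees \cite{Ma:tree}, with no general existence theory \cite[Section~2.1]{Ma:qg}.

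This leaves open a question basic to the use of the theory as a model of space: which Riemannian manifolds are limits of exact solutions? Continuum limits are known for graph Laplacians \cite{BIK}, for Ollivier curvature \cite{HLTK} and for lattice connections in a different formalism \cite{DimMul}. As far as we know, no curved manifold has been obtained as a limit of quantum Levi-Civita connections on graphs. We address this for connections given by a braiding with $\sigma^2=\id$, as holds for the classical flip. Following \cite{Ma}, the same $\sigma$ is used to define the 2-forms.

Our first result, Theorem~\ref{bochner}, is an exact Bochner formula on any graph, in which $-2\nabla\theta$ stands in the place of the Ricci tensor. Section~3 then provides a large supply of solutions. These come from `parallelogram structures', and Theorem~\ref{realise} shows that any fractional version of such a structure is realised by an actual graph. This replaces the quadratic equations for $\sigma$ by a linear problem for a positive measure on quadrilaterals.

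The main results are in Section~4. Theorem~\ref{main} says that {\em every} closed connected Riemannian manifold is a limit of graphs with exact Levi-Civita connections. The spectra converge, and the connection and the full Riemann curvature converge in probability. It also says that the connections can be made to converge strongly {\em if and only if the manifold is Ricci flat}. Here `strongly' means in mean square, together with a first order condition on $\sigma$ (Definition~\ref{strong}). The vacuum Einstein equation thus appears, without any action principle, as the condition for a geometry to have a good exact discretisation.

Section~4.4 obtains results of the same kind without any weights, in the setting of the Euclidean metric and connections of permutation type in \cite[Section~3.5]{Ma}. Here $\nabla\theta=0$, and we find that convergence of the Laplacian alone forces
\[ \|\nabla\extd f-\Hess f\|^2\to \int_M\Ric(\extd f,\extd f).\]
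Theorem~\ref{positive} shows that every closed connected manifold of positive Ricci curvature is such a limit. Theorem~\ref{local} shows that locally the limits are exactly the manifolds with $\Ric\ge0$, and the mean square limits exactly those with $\Ric=0$.

\section{General framework}

Section~2.1 recalls what we need from \cite{Ma,BegMa}, written in terms of functions on walks. The rest of the section concerns involutive braidings.

\subsection{} Graphs are finite, simple and viewed as bidirected. For a graph with vertex set $V$ we let $A=\R(V)$ and $\bt=\tens_A$. The $r$-th $\bt$-power of $\Omega^1$ is the space of functions on walks $x_0x_1\cdots x_r$ of $r$ steps, repeated vertices being allowed. The algebra acts from the left at the first vertex and from the right at the last, and
\[ (\omega\bt\eta)(xyz)=\omega(xy)\eta(yz),\quad \extd f(xy)=f(y)-f(x),\quad \theta(xy)=1.\]
A metric is given by weights $g_{xy}=g_{yx}>0$ on the edges according to
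\[ \cg(xyz)={\delta_{x,z}\over g_{xy}},\quad (\omega,\eta)(x)=\sum_y g_{xy}\,\omega(xy)\eta(yx).\]
We call it {\em Euclidean} if all the weights are equal. We put
\[ \Delta f(x)=2\sum_y g_{xy}(f(x)-f(y)),\quad \Gamma(f,u)(x)=\sum_y g_{xy}\,\extd f(xy)\extd u(xy),\]
so that $2\Gamma(f,u)=f\Delta u+u\Delta f-\Delta(fu)$. Each vertex is given the same mass $m>0$, and functions on $r$-step walks have the inner product
\[ \<S,T\>=m\sum g_{x_0x_1}\cdots g_{x_{r-1}x_r}\,S(x_0\cdots x_r)T(x_0\cdots x_r)\]
with norm $\|\ \|$. Reversal $(\dagger T)(xyz)=T(zyx)$ is an isometry.

A bimodule map $\sigma$ on $\Omega^1\bt\Omega^1$ preserves endpoints, so it has the form
\begin{equation}\label{kernel} (\sigma T)(xyz)=\sum_w g_{xw}g_{wz}K(x,y,z,w)\,T(xwz)\end{equation}
for a function $K$ on closed 4-step walks. It defines a bimodule connection
\[ \nabla\omega=\theta\bt\omega-\sigma(\omega\bt\theta),\quad{\rm with}\quad \nabla\cg=\theta\bt\cg-\sigma_{12}\sigma_{23}(\cg\bt\theta).\]
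This is the connection $(\sigma,0)$ of \cite[Theorem~2.1]{Ma}, and all our connections are of this form. Let $\Omega^2$ be a quotient bimodule of $\Omega^1\bt\Omega^1$ in which $\theta\wedge\theta=0$, and let $\extd\omega=\theta\wedge\omega+\omega\wedge\theta$. By the same theorem, the torsion and curvature are
\begin{equation}\label{TR} T_\nabla\omega=-\wedge(\id+\sigma)(\omega\bt\theta),\quad R_\nabla\omega=-(\wedge\tens\id)\sigma_{23}\sigma_{12}(\omega\bt\theta\bt\theta).\end{equation}
After complexification, $\nabla$ is $*$-preserving iff $(\sigma\dagger)^2=\id$, see \cite[Proposition~8.11]{BegMa}.

\subsection{} We work with the following class of connections.

\begin{definition} An {\em involutive Levi-Civita connection} is a connection as above with $\sigma^2=\id$, $\sigma\dagger=\dagger\sigma$ and $\nabla\cg=0$.
\end{definition}

By (\ref{TR}), such a connection is a $*$-preserving quantum Levi-Civita connection in the usual sense for
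\[ \Omega^2_\sigma=\Omega^1\bt\Omega^1/\big(\ker(\id-\sigma)+A(\theta\bt\theta)A\big).\]
Note that $\nabla\theta=(\id-\sigma)(\theta\bt\theta)$. When this vanishes, $\Omega^2_\sigma$ is the canonical prolongation of \cite[Lemma~2.2]{Ma}. Our obstruction results will not depend on the choice of $\Omega^2$.

Let $D$ be the dihedral group of order 8, acting on quadruples $(x_0,x_1,x_2,x_3)$ as on the corners of a square.

\begin{lemma}\label{dihedral} If $\sigma^2=\id$ then $\nabla$ is an involutive Levi-Civita connection iff $K$ is $D$-invariant. In this case $\sigma$ is a self-adjoint isometry.
\end{lemma}
\proof From (\ref{kernel}), with $K$ extended by zero,
\begin{align*} \sigma_{23}(\cg\bt\theta)(xyzw)&=g_{xw}K(y,z,w,x),\\ \sigma_{12}(\theta\bt\cg)(xyzw)&=g_{xw}K(x,y,z,w).\end{align*}
As $\sigma^2=\id$, the condition $\nabla\cg=0$ says that these agree. The condition $\sigma\dagger=\dagger\sigma$ says that $K(z,y,x,w)=K(x,y,z,w)$. These two symmetries generate $D$. The adjoint of $\sigma$ has kernel $K(x,w,z,y)$, which gives the last statement. \endproof

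The symmetry here is reminiscent of Ocneanu's biunitarity condition \cite{Ocn}.

\subsection{} The next theorem gives discrete forms of the symmetry of the Hessian, the integrated Bochner formula and the product rule.

\begin{theorem}\label{bochner} Let $\nabla$ be an involutive Levi-Civita connection and $f,v\in A$.
\begin{enumerate}
\item $(\id-\dagger)\nabla\extd f=[\nabla\theta,f]$.
\item $\|\nabla\extd f\|^2=\|\Delta f\|^2+2\<\nabla\theta,\extd f\bt\extd f\>+{1\over2}\|[\nabla\theta,f]\|^2$.
\item If $\omega(yx)=-\omega(xy)$ for all arrows then
\[ \<\nabla\extd f,\omega\bt\extd v\>+\<\nabla\extd v,\omega\bt\extd f\>=2m\sum_{x\to y}g_{xy}\,\omega(xy)\,\Gamma(f,v)(y).\]
\end{enumerate}
\end{theorem}
\proof Put $a=\extd f\bt\theta$, $b=\theta\bt\extd f$ and $1=\theta\bt\theta$. We multiply these pointwise as functions on 2-step walks. Then $\nabla\extd f=b-\sigma a$ and $ab=\extd f\bt\extd f$. Since $a+b=[1,f]$ and $\sigma$ is a bimodule map,
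\begin{equation}\label{comm} (\id-\sigma)(a+b)=[\nabla\theta,f].\end{equation}
(1) This follows from (\ref{comm}) and $\dagger a=-b$.

(2) Let $\mu=m\,g_{x_0x_1}g_{x_1x_2}g_{x_2x_3}g_{x_3x_0}K$. This is $D$-invariant and
\[ \<S,\sigma T\>=\sum\mu(x_0,x_1,x_2,x_3)\,S(x_0x_1x_2)T(x_0x_3x_2).\]
The increments $a_i=f(x_{i+1})-f(x_i)$ around a closed walk add up to zero. Using this and then $D$-invariance,
\begin{align*} \<b,\sigma a\>&=-\sum\mu\,a_1a_3=\sum\mu\,(a_1^2+a_0a_1+a_1a_2)\\
&=\sum\mu\,\big(\tfrac12(a_0+a_1)^2+a_0a_1\big)=\<\tfrac12(a+b)^2+ab,\,\sigma1\>.\end{align*}
Now $\sigma1=1-\nabla\theta$ and $\|\sigma a\|=\|a\|$. Hence
\[ \|b-\sigma a\|^2=-4\<a,b\>+2\<\nabla\theta,ab\>+\<\nabla\theta,(a+b)^2\>.\]
Summing first over the two ends of the walk gives $-4\<a,b\>=\|\Delta f\|^2$. By (\ref{comm}) the last term is $\<(\id-\sigma)(a+b),a+b\>$. This equals ${1\over2}\|[\nabla\theta,f]\|^2$ because ${1\over2}(\id-\sigma)$ is an orthogonal projection.

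(3) We have
\[ \<\omega\bt\extd v,\sigma(\extd f\bt\theta)\>=\sum\mu\ \omega(x_0x_1)\,\extd v(x_1x_2)\,\extd f(x_0x_3).\]
The reflection $x_0\leftrightarrow x_1$, $x_2\leftrightarrow x_3$ shows that this is antisymmetric in $f,v$. So only the terms $\theta\bt\extd f$ and $\theta\bt\extd v$ contribute, and they give the right hand side. \endproof

\section{Parallelograms and connections on graphs}

Here we construct involutive Levi-Civita connections from combinatorial data, and then construct such data from measures on a manifold.

\subsection{Parallelogram structures}

\begin{definition} A {\em parallelogram structure} on a graph is a $D$-invariant set of closed 4-step walks, called parallelograms, such that every 2-step walk $xyz$ extends to exactly one parallelogram $(x,y,z,w)$.
\end{definition}

An example is $w=x-y+z$ on a Cayley graph of an Abelian group. On complete graphs the notion is close to the exact coverings of 2-paths by 4-cycles in \cite{HeiNon}.

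\begin{proposition}\label{parconn} For any parallelogram structure and any weights,
\[ (\sigma T)(xyz)=\sqrt{g_{xw}g_{wz}\over g_{xy}g_{yz}}\ T(xwz),\quad (x,y,z,w)\ {\rm a\ parallelogram},\]
defines an involutive Levi-Civita connection. It obeys $\wedge\cg=0$ and $(\ ,\ )\nabla\extd=\Delta$. For the Euclidean metric it is of permutation type and $\nabla\theta=0$.
\end{proposition}
\proof Since $(x,w,z,y)$ is also a parallelogram, $\sigma^2=\id$. The kernel $K$ is $(g_{xy}g_{yz}g_{zw}g_{wx})^{-1/2}$ on parallelograms and zero elsewhere, so Lemma~\ref{dihedral} applies. Setting $z=x$ we find $\sigma\cg=\cg$ and $(\ ,\ )\sigma=(\ ,\ )$. Hence $\wedge\cg=0$ and $(\ ,\ )\nabla\extd f=(\theta,\extd f)-(\extd f,\theta)=\Delta f$. For equal weights $\sigma$ just permutes the 2-step walks. \endproof

On a parallelogram with four equal weights we have
\begin{equation}\label{hesspar} \nabla\extd f(xyz)=f(x)-f(y)+f(z)-f(w).\end{equation}
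Moreover, $T\mapsto T(xyz)-T(xwz)$ descends to $\Omega^2_\sigma$, so 2-forms can be evaluated there. Given a further step $z\to z'$, define $y',x',w',x''$ in turn by requiring that
\begin{equation}\label{cube} (y,z,z',y'),\quad (x,y,y',x'),\quad (w,z,z',w'),\quad (x,w,w',x'')\end{equation}
are parallelograms. If these also have equal weights then (\ref{TR}) gives the value of the curvature on $(x,y,z,w)$ and $zz'$ as
\begin{equation}\label{curvpar} R_\nabla\extd f(xyz;z')=f(x'')-f(x').\end{equation}
Thus curvature measures the failure of a cube to close up.

\subsection{Correction of marginals}

Let $(X,\nu)$ be a probability space. The {\em corner marginal} of a measure or density on $X^4$ is its marginal on $(x_0,x_1,x_2)$. We call a function $e$ on $X^3$ {\em reversible} if $e(x,y,z)=e(z,y,x)$, and {\em balanced} if in addition $\int e(x,y,z)\extd\nu(z)$ is symmetric in $x,y$. The corner marginal of a $D$-invariant density is balanced. We need a converse with bounds.

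\begin{lemma}\label{correct}\leavevmode
\begin{enumerate}
\item A bounded balanced $e$ is the corner marginal of a $D$-invariant $u$ with $\|u\|_\infty\le15\|e\|_\infty$.
\item Let $\chi:X^3\to[0,1]$ be reversible and vanish unless its arguments are distinct. Suppose that the integral of $1-\chi$ over any one variable is at most $\delta=1/200$ whenever the other two are distinct. Put $\chi_\square=\prod_{i\in\Z_4}\chi(x_{i-1},x_i,x_{i+1})$. If $e$ is bounded and reversible and $\chi e$ is balanced, then $\chi e$ is the corner marginal of $\chi_\square u$ for a $D$-invariant $u$ with $\|u\|_\infty\le32\|e\|_\infty$.
\end{enumerate}
\end{lemma}
\proof (1) For a proper subset $S\subset\Z_4$ choose $i\notin S$, and let $e_S$ be the integral of $e(x_{i+1},x_{i+2},x_{i+3})$ over the variables not indexed by $S$. That $e$ is balanced says that $e_S$ is independent of $i$ when $|S|=2$, and hence for all $S$. Then $u=\sum_S(-1)^{3-|S|}e_S$ is $D$-invariant and has 15 terms. On integrating over $x_3$ the terms $S$ and $S\cup\{3\}$ cancel, leaving $e_{\{0,1,2\}}=e$.

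(2) Take $\|e\|_\infty=1$ and let $s(x,y)=\int(e(x,y,z)-e(y,x,z))\extd\nu(z)$. Since $\chi e$ is balanced, $|s|\le2\delta$. Put
\[ e'(x,y,z)={1\over2}\Big(s(x,y)+s(z,y)-\int s(t,y)\extd\nu(t)\Big).\]
Then $|e'|\le3\delta$ and $e-e'$ is balanced. By (1), $e-e'$ is the corner marginal of an invariant $u_1$ with $|u_1|\le16$. Where $\chi(x_0,x_1,x_2)>0$, the product of the other three factors of $\chi_\square$ has integral at least $1-3\delta$ over $x_3$. Hence $\chi_\square u_1$ has corner marginal $\chi(e-e_1)$, with $e_1$ reversible and $|e_1|\le3\delta+48\delta<{1\over2}$. Here $\chi e_1$ is a difference of balanced functions, so is balanced. We iterate and sum the geometric series. \endproof

\subsection{From fractional to exact structures}

Turning fractional solutions into exact ones by enlarging the point set is a familiar strategy in design theory. In our case it can be done explicitly.

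\begin{theorem}\label{realise} Let $X$ be a finite set with $|X|\ge4$. Let $\kappa(x,y)=\kappa(y,x)\in(0,1]$ be rational numbers given for $x\ne y$. Let $\mu\ge0$ be a rational $D$-invariant function on quadruples of distinct points, with
\[ \sum_w\mu(x,y,z,w)=\kappa(x,y)\kappa(y,z)\quad{\rm for\ distinct}\ x,y,z.\]
Then there is a graph with a parallelogram structure and a map $\pi:V\to X$, with fibres of a common size $\ell$ and no edges within a fibre, such that
\begin{enumerate}
\item each vertex over $x$ has $\ell\kappa(x,y)$ neighbours over $y$;
\item there are $\ell^3\mu(x,y,z,w)$ parallelograms over each quadruple of distinct points, and all others lie over quadruples $(x,y,x,y)$;
\item the adjacency operator has norm at most $\ell$ on the functions with zero sum on each fibre.
\end{enumerate}
\end{theorem}
\proof Choose $N$ such that all $n_{xy}=N\kappa(x,y)$ are integers, and let $I_{xy}=\{1,\dots,n_{xy}\}\subseteq\Z_N$. A {\em labelled} path or cycle means an unoriented one in the complete graph on $X$, with an element of $I_{xy}$ attached to each edge $xy$. Make a list in which each labelled 4-cycle on $(x,y,z,w)$ occurs
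\[ {N'N^2\mu(x,y,z,w)\over n_{xy}n_{yz}n_{zw}n_{wx}}\]
times, where $N'$ is a positive integer chosen to clear denominators. By hypothesis, each labelled path $xyz$ lies in exactly $N'$ entries of the list. For each labelled path separately, number these entries by $\Z_{N'}$.

A vertex over $x$ consists of coordinates $s_y\in\Z_N$ for each $y\ne x$, and $t_{\{y,z\}}\in\Z_{N'}$ for each pair $\{y,z\}\subseteq X\setminus\{x\}$. Vertices $v,v'$ over distinct $x,y$ are adjacent if $s_y(v)+s_x(v')\in I_{xy}$, and this sum is the label of the edge. This gives (1). A walk $vv'v''$ over distinct $x,y,z$ lies over a labelled path, and we say that it {\em selects} the entry through that path which has the number
\[ t_{\{y,z\}}(v)+t_{\{x,z\}}(v')+t_{\{x,y\}}(v'').\]

Fix an entry $c$ of the list, on $(x_0,x_1,x_2,x_3)$. At a vertex over $x_i$, set aside the two coordinates $s_{x_{i\pm1}}$ and the three coordinates $t_{\{x_j,x_k\}}$. Identify the group of remaining coordinates with a fixed Abelian group $H$, the same for all $i$. The parallelograms belonging to $c$ are the 4-cycles $v_0v_1v_2v_3$ over it, with any starting point and direction, such that

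(a) the four edges have the labels of $c$;

(b) the four corners all select $c$;

(c) the four $H$-components add up to zero.

\noindent A walk $v_0v_1v_2$ over distinct points can only lie in a parallelogram belonging to the entry that it selects. For this entry, (a) determines the two set-aside $s$-coordinates of $v_3$. Condition (b) at the other three corners determines the three set-aside $t$-coordinates, one for each corner. Finally (c) determines the rest. So there is exactly one extension. Each entry on $(x,y,z,w)$ is selected by $\ell^3/(N^2N')$ walks over $xyz$, and there are $N'N^2\mu(x,y,z,w)$ such entries. This gives the count in (2).

It remains to extend walks over $xyx$. For each pair $\{x,y\}$ identify both fibres with a group $\Z_N\times H'$, the first factor being $s_y$ or $s_x$ respectively. Take as parallelograms the closed walks alternating between these fibres with $\sum v_i=(n_{xy}+1,0)$. Three vertices determine the fourth. It has the required adjacencies, because opposite edges then have labels $i$ and $n_{xy}+1-i$.

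For (3), the subspace in question is invariant by (1). For $f$ in it, let $f_{x,y}$ be the restriction of $f$ to the fibre over $x$, averaged over all coordinates except $s_y$. For fixed $x$ these are projections of $f$ onto mutually orthogonal subspaces. Adjacency between the fibres over $x,y$ depends only on $s_y,s_x$. Hence, with norms for the counting measure,
\[ \Big|\sum_{v\to v'}f(v)f(v')\Big|\le\ell\sum_{x\ne y}\|f_{x,y}\|\,\|f_{y,x}\|\le\ell\sum_{x\ne y}\|f_{x,y}\|^2\le\ell\|f\|^2.\]
\endproof

\subsection{Graphs from parallelogram laws}

Let $M$ be a closed connected Riemannian manifold with a smooth positive probability measure $\nu$. Let $\kappa$ be a positive continuous symmetric function on $M^2$ with $\int\kappa(x,y)\extd\nu(y)=1$, and write $\kappa_{ij}=\kappa(x_i,x_j)$. A {\em parallelogram law} for $\kappa$ is a $D$-invariant probability measure $\mu$ on $M^4$ with corner marginal $\kappa_{01}\kappa_{12}\,\nu^3$. In this case, for $0<\eta<1$,
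\begin{equation}\label{mix} \mu_\eta=(1-\eta)^2\mu+\big(\eta(1-\eta)(\kappa_{01}\kappa_{23}+\kappa_{12}\kappa_{30})+\eta^2\big)\nu^4\end{equation}
is a parallelogram law for $\kappa_\eta=(1-\eta)\kappa+\eta$.

\begin{proposition}\label{approx} Given a parallelogram law $\mu$ for $\kappa$, there is a sequence of regular graphs $G_j$ with parallelogram structures, and maps $\pi:V_j\to X_j\subset M$ with fibres of equal size, such that
\begin{enumerate}
\item $X_j$ has one point in each cell of a partition of $M$ into sets of equal measure, with largest diameter tending to zero;
\item each vertex over $x$ has no neighbours over $x$, and a proportion $\kappa_j(x,y)/|X_j|$ of its neighbours over $y\ne x$, where $\max_{x\ne y}|\kappa_j-\kappa|\to0$;
\item the adjacency operator divided by the degree tends to zero in norm on the functions with zero sum on each fibre;
\item the image of a uniformly random parallelogram converges in law to $\mu$.
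\end{enumerate}
If $\kappa=1$ then $G_j$ can be taken complete multipartite, with the fibres as parts.
\end{proposition}
\proof Fix $\eta$ and apply the heat semigroup of $(M,\nu)$ for a short time in each variable of $\mu_\eta$. This gives a continuous $D$-invariant density $\mu'\ge\eta^2$ which is weakly close to $\mu_\eta$. Its corner marginal is uniformly as close as we like to that of $\mu_\eta$.

Partitions as in (1) with arbitrarily small diameters exist \cite{GigLeo}. Take a fine one, with set of points $X$, and give $X$ the uniform probability measure. Approximate $\kappa_\eta$ off the diagonal of $X^2$ by a rational symmetric $\kappa_X$ with $\sum_{y\ne x}\kappa_X(x,y)=|X|$. The row sums can be adjusted by adding a small term $r(x)+r(y)$, and if $\kappa=1$ we take $\kappa_X$ constant.

Let $\chi$ be the indicator function of distinct triples. Then $\chi\,\kappa_X(x,y)\kappa_X(y,z)$ is balanced, since its average over $z$ is $\kappa_X(x,y)(1-\kappa_X(x,y)/|X|)$. It is uniformly as close as we like to the corner marginal of $\chi_\square\mu'$ on $X^4$. By Lemma~\ref{correct}(2), a small invariant change in $\mu'$ makes the two equal while keeping $\mu'$ positive. These equations are linear with rational coefficients, so there is a positive rational solution $\mu_X$ arbitrarily nearby.

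Now apply Theorem~\ref{realise} to $\kappa_X/\Lambda$ and $\mu_X/(\Lambda^2|X|)$, where $\Lambda=\max\kappa_X$. The graph has degree $\ell|X|/\Lambda$, so the norm in (3) is at most $\Lambda/|X|$. The parallelograms over quadruples $(x,y,x,y)$ are likewise a proportion at most $\Lambda/|X|$. Letting $\eta\to0$, with the other choices made fine enough each time, gives the sequence. \endproof

\section{Classical limits and the Einstein equation}

We first find the obstruction to convergence and then construct the limits. In this section $M$ is an $n$-dimensional Riemannian manifold without boundary, with a finite measure $\nu=e^{-\phi}\vol$ for a smooth function $\phi$. This is constant unless it is mentioned. We write $\Delta_M$ for the non-negative Laplacian of $(M,\nu)$ and $\Ric_\phi=\Ric+\Hess\phi$. The Bochner formula in the form of \cite{BakEme} gives
\begin{equation}\label{clbochner} \int(\Delta_Mf)^2\extd\nu=\int\big(|\Hess f|^2+\Ric_\phi(\extd f,\extd f)\big)\extd\nu,\quad f\in C_c^\infty(M).\end{equation}

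\subsection{The Ricci tensor as an obstruction}

Consider a sequence of weighted graphs of bounded total mass $m|V|$, with maps $\pi$ from subsets of their vertices to $M$. A function $f\in C_c^\infty(M)$ is viewed on each graph by pulling back and extending by zero. We suppress the index of the sequence.

\begin{definition}\label{limit} We say that $M$ is the {\em limit} of the graphs if, for all $f\in C_c^\infty(M)$,
\[ m\sum_Vf\to\int f\,\extd\nu,\qquad \max_V|\Delta f-\Delta_Mf|\to0.\]
\end{definition}

In this case, uniformly in the vertex $x$,
\begin{equation}\label{moments} \Gamma(f,u)-\<\extd f,\extd u\>_M\to0,\qquad \sum_yg_{xy}\,\extd f(xy)^4\to0.\end{equation}
For the second statement, the sum is $-{1\over2}\Delta((f-t)^4)(x)$ at $t=f(x)$, which we expand in powers of $f$. The corresponding expression on $M$ is zero.

A compactly supported 2-tensor on $M$ is a finite sum $B=\sum\psi_i\,\extd u_i\tens\extd v_i$ with $\psi_i,u_i,v_i\in C_c^\infty(M)$. We view it on each graph as $\sum(\extd u_i)\psi_i\bt\extd v_i$. Then
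\[ \<B,B'\>=m\sum_V\sum_{i,j}\psi_i\psi'_j\,\Gamma(u_i,u'_j)\Gamma(v_i,v'_j)\to\int\<B,B'\>_M\,\extd\nu.\]
In particular, a change of presentation alters $B$ by a term tending to zero in norm.

\begin{definition}\label{strong} Connections on these graphs converge {\em in mean square} if $\|\nabla\extd f-\Hess f\|\to0$ for all $f\in C_c^\infty(M)$. They converge {\em strongly} if in addition there is a sequence of numbers $h>0$ such that, for all such $f$,
\[ \|\nabla(h\theta)\|\to0,\qquad \|(\id-\sigma)(\extd f\bt\extd f)\|=O(h).\]
\end{definition}

One should think of $h$ as the mesh, so that $h\theta$ has size of order one. The first condition then says that this non-classical direction becomes parallel. The second says that $\sigma$ differs from the flip by the order of the mesh. If $\nabla\theta=0$ then both hold trivially with $h=1$, and strong convergence is the same as convergence in mean square.

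\begin{theorem}\label{defect} Let $(M,e^{-\phi}\vol)$ be a limit of graphs with involutive Levi-Civita connections. Suppose either that $\nabla\theta=0$ or that the connections converge in mean square. Then for all $f\in C_c^\infty(M)$,
\[ \|\nabla\extd f-\Hess f\|^2-2\<\nabla\theta,\extd f\bt\extd f\>\to\int\Ric_\phi(\extd f,\extd f)\,\extd\nu.\]
\end{theorem}
\proof In both cases $\|\nabla\extd f\|$ is bounded and $\|[\nabla\theta,f]\|\to0$. In the first case this is by Theorem~\ref{bochner}(2). In the second it is by Theorem~\ref{bochner}(1) and the symmetry of the Hessian.

We show by Koszul's argument that $\nabla\extd f$ tends weakly to $\Hess f$. Fix $\psi\in C_c^\infty(M)$ and put
\[ t(f,u,v)=\<\nabla\extd f,(\extd u)\psi\bt\extd v\>-\int\psi\Hess f(\extd u,\extd v)\,\extd\nu.\]
Theorem~\ref{bochner}(1) gives $t(f,u,v)-t(f,v,u)\to0$. Next, by (\ref{moments}) we can replace $(\extd u)\psi$ by $\omega={1\over2}(\psi\extd u+(\extd u)\psi)$ with an error tending to zero. Here $\omega(yx)=-\omega(xy)$ and
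\[ 2\sum_xg_{xy}\,\omega(xy)=(\psi\Delta u-\Gamma(\psi,u))(y).\]
So the right hand side of Theorem~\ref{bochner}(3) tends to
\[ \int(\psi\Delta_Mu-\<\extd\psi,\extd u\>_M)\<\extd f,\extd v\>_M\,\extd\nu.\]
After integration by parts this is $\int\psi(\Hess f(\extd u,\extd v)+\Hess v(\extd u,\extd f))\extd\nu$. Hence $t(f,u,v)+t(v,u,f)\to0$. Applying these two relations alternately three times gives $t\to0$.

It follows that $\<\nabla\extd f,\Hess f\>\to\int|\Hess f|^2\extd\nu$, and so
\[ \|\nabla\extd f-\Hess f\|^2-\|\nabla\extd f\|^2\to-\int|\Hess f|^2\extd\nu.\]
Now use Theorem~\ref{bochner}(2) and (\ref{clbochner}). \endproof

\begin{corollary}\label{einstein} Let $(M,e^{-\phi}\vol)$ be a limit of graphs with involutive Levi-Civita connections.
\begin{enumerate}
\item If they converge strongly then $\Ric_\phi=0$.
\item If $\nabla\theta=0$ then $\Ric_\phi\ge0$, and they converge in mean square iff $\Ric_\phi=0$.
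\end{enumerate}
\end{corollary}
\proof For $f=\lambda^{-1}\psi\sin(\lambda u)$ and $\lambda\to\infty$, the integral in Theorem~\ref{defect} tends to ${1\over2}\int\psi^2\Ric_\phi(\extd u,\extd u)\extd\nu$. So if this integral is always zero, or always non-negative, then the same holds for $\Ric_\phi$ pointwise. This gives (2). For (1), we have $\sigma\nabla\theta=-\nabla\theta$ and hence
\[ 2\<\nabla\theta,\extd f\bt\extd f\>=\<\nabla(h\theta),h^{-1}(\id-\sigma)(\extd f\bt\extd f)\>\to0.\]
\endproof

The inequality in (2) is akin to the non-negative Bakry-\'Emery curvature of the `Ricci flat graphs' of Chung and Yau \cite{ChuYau}, see \cite{CKKLP}. For another way to read off the Ricci tensor from Laplacians in a differential algebra, see \cite{Ma:rec}.

\subsection{Geodesic parallelograms}

From here up to Theorem~\ref{local}, $M$ is closed and connected and $\nu(M)=1$. A {\em geodesic parallelogram} is a quadruple
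\begin{equation}\label{geopar} x_0=\exp_op,\quad x_1=\exp_oq,\quad x_2=\exp_o(-p),\quad x_3=\exp_o(-q)\end{equation}
with $p,q\in T_oM$ small. This is one rung of Schild's ladder \cite{MTW}. The group $D$ acts by signed permutations of $p,q$. Also, $(o,p,q)$ are coordinates on the triples $(x_0,x_1,x_2)$ near the diagonal of $M^3$, which we call {\em corner coordinates}.

For $|p|,|q|\le r$, the usual expansions in normal coordinates give
\begin{equation}\label{dist} d(x_0,x_1)^2=|p-q|^2-\tfrac13\<R(p,q)q,p\>_M+O(r^5).\end{equation}
They also give $\vol^3=2^nJ\,\extd\!\vol(o)\,\extd p\,\extd q$ on $M^3$, with
\begin{equation}\label{jac} J=1-\tfrac23\Ric(p,p)-\tfrac16\Ric(q,q)+O(r^3).\end{equation}
Indeed, the exponential map has Jacobian $1-{1\over6}\Ric(v,v)+O(|v|^3)$ at $v$. We apply this to $x_1=\exp_oq$. We also apply it to the geodesic from $x_2$ to $x_0$, of length $2|p|$, after moving $(o,p)$ to $x_2$ by the geodesic flow, which preserves volume on $TM$.

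Now consider a sequence of graphs with connections as in Proposition~\ref{parconn} and maps $\pi:V\to M$. Choose a walk $xyzz'$ with probability proportional to $g_{xy}g_{yz}g_{zz'}$. Let $a,b,c$ be its three increments in normal coordinates at $\pi(x)$. We say that {\em the connection and curvature converge in probability} if, with probability tending to one, these increments are defined and (\ref{hesspar}) and (\ref{curvpar}) apply, and if for all smooth $f$
\[ {\nabla\extd f(xyz)-\Hess f(a,b)\over|a||b|}\to0,\qquad {R_\nabla\extd f(xyz;z')+\extd f(R(a,b)c)\over|a||b||c|}\to0\]
in probability. Here $-\extd f(R(a,b)c)$ is the classical curvature of $T^*M$.

Call a parallelogram of a graph {\em $r$-good} if its four weights are equal and its image is at distance less than $r^4$ from a geodesic parallelogram with $|p|,|q|<r$. On it, $\extd u\wedge\extd v$ has the value $\extd u(a)\extd v(b)-\extd u(b)\extd v(a)+O(r^3)$. So the product in $\Omega^2_\sigma$ also has its classical limit there.

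\begin{lemma}\label{prob} Let $r\to0$ along the sequence. Suppose that, with probability tending to one, the parallelograms through $xyz$ and $yzz'$ are $r$-good and $|a|,|b|,|c|\ge r^{5/4}$. Then the connection and curvature converge in probability.
\end{lemma}
\proof Flipping a walk across a good parallelogram is injective and preserves its probability. Hence the parallelograms (\ref{cube}) are also good with probability tending to one. In this event (\ref{hesspar}) is $\Hess f(a,b)+O(r^3)$.

Work in normal coordinates at $\pi(x)$ and let $\Xi_v$ be the part of the Christoffel symbols at the point $v$ that is linear in $v$. Then $R(a,b)c=\Xi_a(b,c)-\Xi_b(a,c)$. The geodesic equation gives $x_0+x_2=2o-\Xi_o(p,p)+O(r^4)$ in (\ref{geopar}), and likewise for the other diagonal. So our good parallelograms obey
\[ x_0-x_1+x_2-x_3=-\Xi_{(x_0+x_2)/2}(x_1-x_0,x_3-x_0)+O(r^4).\]
Adding this for the first two parallelograms in (\ref{cube}),
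\[ x'=x+z'-z+\Xi_{a+(b+c)/2}(b,c)+\Xi_{(a+c)/2}(a,c)+O(r^4).\]
The same holds for $x''$ with $a,b$ exchanged. Hence $x''-x'=-R(a,b)c+O(r^4)$, which we put into (\ref{curvpar}). The lower bound on the increments then gives both limits. \endproof

\subsection{Approximation of closed manifolds}

We say that {\em the spectra converge} if for each $i$ the $i$-th smallest eigenvalue of $\Delta$, with multiplicities, tends to that of $\Delta_M$.

\begin{theorem}\label{main} Let $M$ be a closed connected Riemannian manifold.
\begin{enumerate}
\item $M$ is a limit of connected weighted graphs with involutive Levi-Civita connections, such that the spectra converge and the connection and curvature converge in probability.
\item $M$ is a limit of graphs with strongly convergent involutive Levi-Civita connections iff it is Ricci flat. In this case the sequence in (1) can be chosen to converge strongly.
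\end{enumerate}
\end{theorem}
\proof Necessity in (2) is Corollary~\ref{einstein}. For the rest, put $s=3$ if $M$ is Ricci flat and $s=2$ otherwise.

We first construct a parallelogram law for $\kappa=1$. Let $J_{\min}$ be the minimum of $J$ over the $D$-orbit of $(o,p,q)$. Fix a small $r_0$ and let $\mu_0$ be the image under (\ref{geopar}) of
\[ 2^n\vol(M)^{-3}J_{\min}\,\extd\!\vol(o)\,\extd p\,\extd q,\qquad |p|,|q|<r_0.\]
This is $D$-invariant. Its corner marginal is $\rho\,\nu^3$, where $\rho=J_{\min}/J\le1$ on the corresponding triples and $\rho=0$ elsewhere. For $r_0$ small enough, $\chi=1-\rho$ obeys the hypotheses of Lemma~\ref{correct}(2) after a change on a null set, and is balanced. The corner marginal of $\chi_\square$ is $\chi(1-e)$ with $e$ reversible and $0\le e\le3\delta$. Here $\chi e$ is balanced, so the lemma supplies $u$ with $|u|\le96\delta<1$. Then
\[ \mu=\mu_0+(1+u)\chi_\square\,\nu^4\]
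is a parallelogram law for $\kappa=1$.

Let $h$ be small and condition $\mu$ on $d(x_0,x_1),d(x_1,x_2)\le h$. By (\ref{jac}), $1-\rho=O(h^s)$ on such triples. By (\ref{dist}), the squared lengths of opposite sides of their geodesic parallelograms differ by $O(h^5)$. So one of the other two sides can have length at least $h$ only if one of the first two has length $h-O(h^4)$, which has probability $O(h^3)$. Thus, with probability $1-O(h^s)$, we have a geodesic parallelogram with all sides shorter than $h$, and hence with $|p|,|q|<h$.

Take a complete multipartite graph $G_j$ from Proposition~\ref{approx}. Call an edge {\em short} if its ends are at distance less than $h$ in $M$. Give short edges the weight
\[ g={(n+2)\vol(M)\over\omega_nh^{n+2}|V|},\]
where $\omega_n$ is the volume of the unit ball. Give all other edges the weight $\lambda g$, put $m=1/|V|$, and take the connection of Proposition~\ref{parconn}. We let $h\to0$, and for each $h$ we choose $j$ large and then $\lambda>0$ small enough for what follows.

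For $\lambda=0$ and functions pulled back from $X_j$,
\[ \Delta f(x)={2(n+2)\over\omega_nh^{n+2}}\sum_{y\in X_j,\ d(x,y)<h}{\vol(M)\over|X_j|}\,(f(x)-f(y)).\]
This is a Riemann sum, and by Taylor expansion it is $\Delta_Mf(x)+O(h)\|f\|_{C^3}$ for large $j$. It is also the operator of \cite[Theorem~1]{BIK}, which states that its $i$-th eigenvalue tends to that of $\Delta_M$ when $h\to0$ and the cells have diameter $o(h)$. On functions with zero sum on each fibre, $\Delta$ acts as multiplication by $2\sum_yg_{xy}$, which is asymptotic to $2(n+2)h^{-2}$. Hence for small $\lambda$ the graphs have limit $M$ and the spectra converge.

Let $B$ be the set of 2-step walks whose parallelogram is not $h$-good. By Proposition~\ref{approx}(4), for large $j$ only a proportion $O(h^s)$ of the walks with two short steps lie in $B$. The other edges have negligible total weight, and a proportion $o(1)$ of the short edges have length $O(h^{5/4})$. So Lemma~\ref{prob} applies with $r=h$. This proves (1).

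For strong convergence, note that $\|\theta\bt\theta\|^2=O(h^{-4})$. Outside $B$ we have $\nabla\theta=0$, while $\nabla\extd f-\Hess f$ and $(\id-\sigma)(\extd f\bt\extd f)$ are pointwise $O(h^3)$. Multiplication by $1_B$ commutes with the isometry $\sigma$. So if $T$ is bounded, and is $O(h^l)$ on walks with two short steps for some $l\le2$, then for small $\lambda$
\[ \|1_B\,\sigma T\|^2=\|1_BT\|^2=O(h^{s-4+2l}).\]
We apply this with $l=0$ to $\theta\bt\theta$, with $l=1$ to $\extd f\bt\theta$ and $\theta\bt\extd f$, and with $l=2$ to $\extd f\bt\extd f$ and $\Hess f$. The result is
\begin{gather*} \|\nabla\extd f-\Hess f\|^2=O(h^{s-2}),\quad \|\nabla(h\theta)\|^2=O(h^{s-2}),\\ \|(\id-\sigma)(\extd f\bt\extd f)\|^2=O(h^2).\end{gather*}
For $s=3$ this is strong convergence. \endproof

\subsection{Euclidean metric and connections of permutation type}

The preceding proof used long edges of small weight to absorb the failure of $J$ to be $D$-invariant. Without weights we must instead cancel this failure, which we do by displacing the diagonals of a few parallelograms at random. The covariance needed turns out to be the Ricci tensor. We begin with an algebraic lemma which will handle all higher orders.

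Let $D$ act on $(\alpha,\beta,\zeta)\in(\R^n)^3$, with generators $\alpha\mapsto-\alpha$, $\beta\mapsto-\beta$ and $(\alpha,\beta,\zeta)\mapsto(\beta,\alpha,-\zeta)$.

\begin{lemma}\label{poly} Let $e(\alpha,\beta)$ be a polynomial which is even in $\alpha$ and obeys $e(\alpha,\alpha)=e(\alpha,-\alpha)$. Then $e(\alpha,\beta)=\Phi(\alpha,\beta,\beta)$ for a $D$-invariant polynomial $\Phi$ of degree at most 3 in $\zeta$.
\end{lemma}
\proof The restrictions of invariant polynomials to $\zeta=\beta$ form an algebra $\mathcal A$. The polynomials
\[ \zeta_i\zeta_j,\quad \alpha_i\alpha_j+\beta_i\beta_j,\quad \zeta_k(\alpha_i\alpha_j-\beta_i\beta_j)\]
are invariant. Hence $\mathcal A$ contains every polynomial even in both $\alpha$ and $\beta$, as well as $\beta_k(\alpha_i\alpha_j-\beta_i\beta_j)$. Let $e_-$ be the part of $e$ that is odd in $\beta$. Modulo the vector space $\mathcal A$ we can replace the $\alpha$'s in each of its monomials by $\beta$'s, two at a time. This gives $e_-(\beta,\beta)$, which is zero by hypothesis. So $e\in\mathcal A$.

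The $D$-orbit of the subspace $\zeta=\beta$ consists of $\zeta=\pm\alpha$ and $\zeta=\pm\beta$. The products $(\zeta_i-\alpha_i)(\zeta_j+\alpha_j)(\zeta_k-\beta_k)(\zeta_l+\beta_l)$ vanish on their union. We use them to lower the degree in $\zeta$ to at most 3 without changing the values there, and then average over $D$. \endproof

\begin{theorem}\label{positive} Let $(M,e^{-\phi}\vol)$ be closed and connected with $\Ric_\phi>0$. Then it is a limit of regular graphs with Euclidean metrics and involutive Levi-Civita connections of permutation type, such that the spectra converge and the connection and curvature converge in probability.
\end{theorem}
\proof Write $C=\Ric_\phi$ and $h=\eps^4$, and let $\kappa$ be the kernel of $e^{-h^2\Delta_M}$ with respect to $\nu$. We will construct, for small $h$, a parallelogram law for $\kappa_\eta$ with $\eta=h^3$.

(i) {\em Expansions.} Rescale the corner coordinates by $p=hP$, $q=hQ$. Let $\gamma$ be the measure on $TM\oplus TM$ for which $o$ has law $\nu$ and $P,Q$ are independent standard Gaussian vectors. A `polynomial' means a smooth function on such a bundle that is polynomial of bounded degree on the fibres. All Gaussian measures are cut off where a fibre variable exceeds $|\log\eps|$ in length. A Gaussian times a polynomial is smaller than any power of $\eps$ near and beyond this cutoff.

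We say that a family of signed measures on $M^3$ has the {\em expansion} $\sum\eps^kE_k$, with $E_k$ polynomials, if the following holds. For each $L$ and all large $k_0$, it differs from $\sum_{k\le k_0}\eps^kE_k\gamma$ by a density with respect to $\nu^3$ that is uniformly $O(\eps^L)$. Inside an expansion, $O(\eps^k)$ denotes terms of order at least $k$.

We claim that $\tau=\kappa_{01}\kappa_{12}\,\nu^3$ has an expansion
\begin{equation}\label{target} 1+\eps^8\big(W+\tfrac12(C(Q,Q)-{\rm tr}\,C)\big)+O(\eps^{12})\end{equation}
with $W$ a $D$-invariant polynomial. Multiplication by $e^{-\phi/2}$ turns $\Delta_M$ into a Schr\"odinger operator on $L^2(\vol)$. So the heat kernel expansion \cite[Chapter~2]{BGV} gives, uniformly near the diagonal and to all orders,
\[ \kappa(x,y)\sim e^{(\phi(x)+\phi(y))/2}(4\pi h^2)^{-n/2}e^{-d(x,y)^2/4h^2}\sum_kh^{2k}u_k(x,y).\]
Here the $u_k$ are smooth and $u_0(x,\exp_xv)=1+{1\over12}\Ric(v,v)+O(|v|^3)$. Away from the diagonal $\kappa$ is smaller than any power of $h$. Taylor expansion now shows that $\tau$ has an expansion in powers of $h$. By (\ref{dist}) it starts with 1 and has no term of order $h$. At order $h^2$, the contributions from (\ref{dist}), $u_0$ and $u_1$ are $D$-invariant. The remaining factors are $J$ and
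\[ e^{\phi(o)-(\phi(x_0)+\phi(x_2))/2}=1-\tfrac12h^2\Hess\phi(P,P)+O(h^3).\]
By (\ref{jac}) these contribute $-{1\over2}C(P,P)$ modulo invariants, which is the same as ${1\over2}C(Q,Q)$ modulo invariants. This proves (\ref{target}).

(ii) {\em Displaced parallelograms.} For an invariant polynomial $U(o,P,Q)$, let $\mu^0_U$ be the image of $U\gamma$ under (\ref{geopar}). Its corner marginal has the expansion $U$.

Next let $Z\in T_oM$ be a further independent Gaussian vector, with covariance $C$. This is where we need $C>0$. Put
\[ x_0,x_2=\exp_oh(\pm P-\tfrac12\eps Z),\qquad x_1,x_3=\exp_oh(\pm Q+\tfrac12\eps Z).\]
This map is $D$-equivariant for the action on $(P,Q,Z)$ in Lemma~\ref{poly}. For an invariant polynomial $F(o,P,Q,Z)$, let $\mu_F$ be the image of $F$ times the Gaussian measure. It is a $D$-invariant signed measure on $M^4$.

Let $(o',P',Q')$ be the rescaled corner coordinates of $(x_0,x_1,x_2)$, and let $Z'$ be the parallel transport of $Z$ to $o'$. Before rescaling, this change of variables is a fixed diffeomorphism near the zero section, with the same linear part as in flat space. So, in local trivialisations, the rescaled map, its inverse and their Jacobians have Taylor series in $\eps$ with polynomial coefficients. Within the cutoff the remainders have the expected order in $\eps$, up to powers of $|\log\eps|$. Moreover,
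\[ (o',P',Q',Z')=(o,P,Q+\eps Z,Z)+O(\eps^4).\]
Changing variables and integrating over $Z'$, we see that the corner marginal of $\mu_F$ has an expansion $E$. Modulo $\eps^4$, it is found on each fibre by pushing forward along $(P,Q,Z)\mapsto(P,Q+\eps Z)$.

To express this, define on each fibre
\[ \hat F(\alpha,\beta,\zeta)={\E(Fe^{\alpha\cdot P+\beta\cdot Q+\zeta\cdot Z})\over\E(e^{\alpha\cdot P+\beta\cdot Q+\zeta\cdot Z})}=\E\,F(P+\alpha,Q+\beta,Z+C\zeta),\]
with no cutoff, and similarly for polynomials in $P,Q$. This is a $D$-equivariant linear bijection on polynomials. Then
\begin{equation}\label{transform} \hat E(\alpha,\beta)=e^{\eps^2C(\beta,\beta)/2}\hat F(\alpha,\beta,\eps\beta)+O(\eps^4).\end{equation}
For $F=1$ this says $E=1+{1\over2}\eps^2(C(Q,Q)-{\rm tr}\,C)+O(\eps^4)$. Comparing with (\ref{target}), the corner marginal of
\[ \mu^{(10)}=\mu^0_{1-\eps^6+\eps^8W}+\eps^6\mu_1\]
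has the same expansion as $\tau$ up to $O(\eps^{10})$.

(iii) {\em Induction.} Let $k\ge10$. Suppose that $\mu^{(k)}$ is $D$-invariant and that $\tau$ minus its corner marginal has an expansion $\eps^kE+O(\eps^{k+1})$, with $E$ a polynomial. This difference of measures is invariant under $x_0\leftrightarrow x_2$, so $E$ is even in $P$.

Its marginal on $(x_0,x_1)$ is also symmetric. Let $\psi\in C_c^\infty(TM)$ be odd on the fibres. Evaluating $\psi$ on $h^{-1}$ times the midpoint velocity of the geodesic $[0,1]\to M$ from $x_1$ to $x_0$ gives an antisymmetric function of $x_0,x_1$. Its integral therefore vanishes, and at order $\eps^k$ this says that $\int\psi(o,P-Q)E\,\extd\gamma=0$. So on each fibre the image of $E\gamma$ under $P-Q$ is even. Hence $\hat E(\alpha,-\alpha)=\hat E(-\alpha,\alpha)=\hat E(\alpha,\alpha)$.

Lemma~\ref{poly} now gives invariant polynomials $F_0,\dots,F_3$, with $\hat F_i$ homogeneous of degree $i$ in $\zeta$, such that $\sum_i\hat F_i(\alpha,\beta,\beta)=\hat E(\alpha,\beta)$. They can be taken smooth in $o$, by choosing the solution linearly in local orthonormal frames and using a partition of unity. Put
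\[ \mu^{(k+1)}=\mu^{(k)}+\sum_{i=0}^3\eps^{k-i}\mu_{F_i}.\]
By (\ref{transform}), and since $k-i+4\ge k+1$, the added terms have corner marginal with expansion $\eps^kE+O(\eps^{k+1})$. This completes the inductive step.

Every added term carries a factor of at least $\eps^7$, and polynomials are bounded by powers of $|\log\eps|$ within the cutoff. So for fixed $k$ and small $\eps$ the added terms are dominated by $\eps^6\mu_1$, and $\mu^{(k)}$ is a positive measure.

(iv) {\em Exact solution.} Fix $k$ so large that $\tau$ minus the corner marginal of $\mu^{(k)}$ has density $O(h^7)$. This density is balanced, so by Lemma~\ref{correct}(1) it is the corner marginal of an invariant $u=O(h^7)$. Insert the signed measure $\mu^{(k)}+u\,\nu^4$ in (\ref{mix}) with $\eta=h^3$. The term $\eta^2=h^6$ dominates $u$, so the result is positive and is a parallelogram law for $\kappa_\eta$. All but $o(1)$ of its mass is on geodesic parallelograms with $|p|,|q|<h^{9/10}$.

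Take $G_j$ from Proposition~\ref{approx}, with $m=1/|V|$ and all weights $1/(2h^2\deg)$. As $j\to\infty$, the Laplacian on functions pulled back from $X_j$ approximates
\[ h^{-2}\Big(\id-(1-\eta)e^{-h^2\Delta_M}-\eta\int(\ )\,\extd\nu\Big).\]
The approximation is uniform on bounded sets in $C^1(M)$. It also holds for each eigenvalue, since the step functions $\kappa_j$ converge to $\kappa_\eta$ in $L^2(\nu^2)$. The displayed operator sends $f$ to $\Delta_Mf+O(h)\|f\|_{C^4}$, and its eigenvalues tend to those of $\Delta_M$ as $h\to0$. By Proposition~\ref{approx}(3), the other eigenvalues of $\Delta$ exceed $h^{-2}/2$ for large $j$. Letting $h\to0$, with $j$ large for each $h$, we obtain graphs with limit $M$ and convergent spectra. Finally, Lemma~\ref{prob} applies with $r=h^{9/10}$, since the steps divided by $h$ are asymptotically Gaussian and $r^{5/4}=o(h)$. \endproof

The freedom in $\phi$ allows us to reach the borderline case locally, and so to prove the converse of Corollary~\ref{einstein}(2).

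\begin{theorem}\label{local} Let $M$ be any Riemannian manifold of dimension $n\ge2$, with its volume measure. The following are equivalent.
\begin{enumerate}
\item $\Ric\ge0$.
\item Every point has a neighbourhood which is a limit of graphs with involutive Levi-Civita connections obeying $\nabla\theta=0$.
\item Every point has a neighbourhood which is a limit of regular graphs with Euclidean metrics and involutive Levi-Civita connections of permutation type.
\end{enumerate}
If the connections in (2) and (3) are required to converge in mean square, then these statements are instead equivalent to the vacuum Einstein equation $\Ric=0$.
\end{theorem}
\proof Clearly (3) implies (2). By Corollary~\ref{einstein}(2), it only remains to show that (1) implies (3).

Use normal coordinates, with radius $r$, to identify a ball about the given point with a ball in the unit sphere $S^n$. For small $\rho$, use a fixed cutoff function of $r/\rho$ to form a convex combination of the two metrics. This gives a metric on $S^n$ which is that of $M$ for $r\le2\rho$ and is round for $r\ge3\rho$. The two metrics agree to first order at the centre, so the new one is bounded in $C^2$ independently of $\rho$. Hence $\Ric\ge-\Lambda$ with $\Lambda>0$ independent of $\rho$. Both metrics obey the Gauss lemma, so $r$ is still the distance from the centre. For $\rho$ small, $\Hess r\ge1/(2r)$ on vectors tangent to the spheres of radius $r\le1$.

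Take $\rho$ also with $12\Lambda\rho<{1\over2}$. We can then choose a smooth $\phi(r)$ with $\phi'\ge0$ and $\phi''\ge-{1\over2}$ everywhere, such that
\begin{gather*} \phi=0\ \ {\rm on}\ [0,\rho],\qquad \phi''\ge0\ \ {\rm on}\ [0,3\rho],\\ \phi'=4\Lambda r\ \ {\rm on}\ [2\rho,3\rho],\qquad \phi'=0\ \ {\rm for}\ r\ge1.\end{gather*}
Now $\Hess\phi=\phi''\extd r^2+\phi'\Hess r$. So $\Ric_\phi$ is at least 0 for $r\le2\rho$, at least $\Lambda$ for $2\rho\le r\le3\rho$, and at least $n-{3\over2}$ elsewhere. Let $\psi$ be a smooth function on $S^n$ equal to $r^2$ for $r\le2\rho$. Then $\Ric_{\phi+t\psi}>0$ everywhere for all small $t>0$.

Apply Theorem~\ref{positive} for each such $t$ and take a diagonal sequence as $t\to0$. This is allowed because the errors in the Laplacian were bounded in terms of $\|f\|_{C^4}$. Restricting $\pi$ to the vertices over $\{r<\rho\}$, and rescaling $m$, exhibits this ball of $M$ as a limit. \endproof

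The necessity of the Einstein equation extends beyond involutive $\sigma$. Suppose only that $\sigma$ is an isometry with $\nabla\cg=0$ and $\nabla\theta=0$. This covers every connection $(\sigma,0)$ of permutation type compatible with the Euclidean metric, including the Maurer-Cartan connections of \cite{Ma}. The computation in Lemma~\ref{dihedral} then gives $K(x_0,x_1,x_2,x_3)=K(x_3,x_2,x_1,x_0)$. This allows us to sum over either $x_3$ or $x_0$ in the proof of Theorem~\ref{bochner}(2), giving $\<b,\sigma a\>=\|b\|^2+2\<a,b\>$ and hence $\|\nabla\extd f\|=\|\Delta f\|$. By (\ref{clbochner}), any mean square limit is again Ricci flat.

Some questions remain. For a closed Ricci flat manifold such as a K3 surface, our global approximation uses weights, and the Euclidean metric is obtained only locally. We do not know whether mean square convergence alone, without the conditions on $\sigma$ in Definition~\ref{strong}, forces $\Ric=0$ when $\nabla\theta\ne0$. In that case Theorem~\ref{defect} identifies the Ricci tensor with the limit of $-2\nabla\theta$ tested on $\extd f\bt\extd f$, so that $\nabla\theta$ would play the role of matter. Finally, our graphs have degree tending to infinity and our metrics are positive. Bounded degree and Lorentzian signature would need other methods.

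\end{document}
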